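\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Reg}{\mathrm{Reg}}
\def\alg{\textsc{ALG}}
\def\galg{\textsc{G-ALG}}

\begin{document}
\title{Optimal Regret for Admission Control of Reusable Resources\\ via Self-Correcting Fluid Guides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study admission control in a loss network, where an accepted customer holds a bundle of reusable resources for a random duration whose distribution depends on the customer's class. Scale capacities and arrival rates by $N$. In nondegenerate networks, regret $O(\log N)$ against the fluid LP is known for exponential durations, while the known guarantees for general durations are of order $\sqrt N$. We give an online policy with regret $O(\log^{3/2}N)$ for all usage distributions with finite means. The exponent $3/2$ is optimal: there are deterministic durations for which even an offline policy has regret $\Omega(\log^{3/2}N)$. If the durations of the partially accepted classes have an absolutely continuous component, we obtain regret $O(\log N)$, which is also optimal. Our policy rounds the output of a fluid guide that observes the errors of its own approximation and cancels them.
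\end{abstract}

\section{Introduction}
Loss networks are a standard model for reusable resources such as circuits, servers, and rental fleets \cite{kelly}. Customers of several classes arrive at random, and each must be accepted or turned away on the spot. A linear program bounds the reward rate of every admission policy, and the gap to this bound is called the regret. If capacities and arrival rates are both of order $N$, static policies derived from the LP have regret $O(\sqrt N)$ for all usage distributions (see, e.g., \cite{levi}). Xie, Gurvich, and K\"u\c{c}\"ukyavuz \cite{xie} showed that a dynamic policy can do far better. In overloaded networks with a nondegenerate LP and \emph{exponential} durations, they found the optimal regret to be $\Theta(\log N)$.

We ask what the optimal regret is without the exponential assumption. To our knowledge, no bound of smaller order than $\sqrt N$ was known for general class-dependent durations, even with one resource and two classes.

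We show that the answer, in the worst case over usage distributions, is $\Theta(\log^{3/2}N)$. So the regret remains polylogarithmic, but the logarithmic law fails. Our starting point is an idea that Goyal, Iyengar, and Udwani \cite{giu} developed for adversarial online matching: let a relaxed online algorithm operate on fluid resources, and obtain the real decisions by rounding its output independently. We first set up the model and state the results. We then analyze a linear guide that suffices for smooth distributions, pass to arbitrary distributions, and finish with the lower bounds.

\subsection{Model, Notation, and Prior Policies}
There are finite sets $I$ of \emph{resources} and $J$ of \emph{classes}. Resource $i$ has capacity $Nc_i$, where $c_i>0$. Customers of class $j$ arrive as a Poisson process of rate $N\lambda_j>0$. An accepted customer pays $r_j>0$ and holds $A_{ij}\ge0$ units of each resource $i$ for a duration $S_j\sim F_j$. Here $F_j$ is a known distribution on $(0,\infty)$ with finite mean $m_j$. All arrival processes and durations are independent, and the system starts empty. A customer can be accepted only if the required units are free. An online policy sees past arrivals and returns, and learns a duration only when it ends.

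Let $\rho_j=\lambda_jm_j$ and $v_j=r_j/m_j$. We call $(A,c,\rho,v)$ the \emph{network}. A network and a choice of the $F_j$ determine the $\lambda_j$ and $r_j$. Define
\[
\LP=\max\{v\cdot x:\ Ax\le c,\ 0\le x\le\rho\}.
\]
The \emph{regret} of a policy is $N\cdot\LP-\limsup_{T\to\infty}T^{-1}\E[\text{reward in }[0,T]]$. Let $\Reg(N)$ be its infimum over online policies.

By strict complementarity \cite{gt}, there are an optimal solution $x^*$ and dual prices $p\ge0$ such that, with $\pi_j=\sum_ip_iA_{ij}$,
\[
p_i>0\iff (Ax^*)_i=c_i,\qquad v_j>\pi_j\iff x^*_j=\rho_j,\qquad v_j<\pi_j\iff x^*_j=0 .
\]
Let $I^*=\{i:p_i>0\}$ be the set of \emph{scarce} resources. Let $H$, $B$, and $Z$ be the sets of classes with $v_j>\pi_j$, $v_j=\pi_j$, and $v_j<\pi_j$ respectively. The classes in $B$ are \emph{borderline}, and they satisfy $0<x^*_j<\rho_j$. By duality,
\begin{equation}\label{dual}
\LP=p\cdot c+\sum_{j\in H}(v_j-\pi_j)\rho_j .
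\end{equation}
We distinguish three kinds of networks using submatrices of $A$. A network is
\begin{itemize}
\item \emph{decoupled} if $A_{I^*,H}=0$;
\item \emph{absorbing} if $A_{I^*,H}\neq0$ and $A_{I^*,H}=A_{I^*,B}M$ for some real matrix $M$;
\item \emph{critical} otherwise.
\end{itemize}
If the LP has a unique, nondegenerate optimum, then $A_{I^*,B}$ is square and invertible. Such a network is absorbing as soon as a fully accepted class uses a scarce resource. This is the case of main interest. We call a distribution \emph{smooth} if it has a nonzero absolutely continuous component.

A \emph{kernel} is a deterministic summable sequence supported on $\{0,1,2,\dots\}$. We write $*$ for convolution, $\delta$ for the unit mass at $0$, $\Delta z(t)=z(t)-z(t-1)$, and $\langle g,z\rangle=\sum_tg(t)z(t)$. The letter $C$ denotes positive constants that depend only on the network and the $F_j$, and may change from line to line. Throughout, $N$ is sufficiently large.

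\subsubsection*{Prior Policies}
The simplest policy is \emph{partitioning}, which reserves room for $\lfloor Nx^*_j\rfloor$ customers of class $j$. Each class then forms an Erlang loss system, whose stationary law depends on $F_j$ only through its mean \cite{sev}. A class in $H$ loses order $\sqrt N$ customers per unit time, because its head count has no room to fluctuate.

\emph{Trunk reservation} makes room by admitting less valuable customers only when enough capacity is free. For one resource and a usage distribution common to all classes, such policies still depend only on the mean duration. Balseiro, Ma, and Zhang \cite{bmz} use this property to beat $\sqrt N$ in a pricing model. The property is lost in general when the distributions differ across classes. For exponential durations, Xie et al.\ \cite{xie} apply thresholds to corrected head counts, so that the borderline classes offset the fluctuations of the classes in $H$. We use the same offset. Related linear corrections for non-reusable resources are due to Jasin \cite{jasin}. Bray \cite{bray} showed that a short lookahead reduces the regret to $O(1)$ in the exponential two-class model.

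The \emph{fluid guide} of Goyal et al.\ \cite{giu} handles arbitrary distributions. It allocates fractions of resources and lets them return deterministically according to $F_j$. The real algorithm samples from these fractions, and a concentration bound shows that it rarely finds a resource exhausted. That guide never observes realized durations, and it leaves a safety margin of order $\sqrt{N\log N}$.

\subsection{Our Contributions}
With exponential durations, a policy can always shed load by pausing admissions, since departures continue at a rate proportional to the head count. With general durations, departures replay earlier admissions. If a borderline class has a deterministic duration, every correction to its admissions comes back one duration later and must be corrected again. The corrections accumulate until they call for a negative admission rate, or for more customers than arrive. Our theorem determines the worst-case cost of this effect.

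\begin{theorem}\label{main}
The following hold in every absorbing network.
\begin{enumerate}[(i)]
\item For all usage distributions with finite means, $\Reg(N)=O(\log^{3/2}N)$ and $\Reg(N)=\Omega(\log N)$.
\item If $F_j$ is smooth for every $j\in B$, then $\Reg(N)=\Theta(\log N)$.
\item There are deterministic durations for which $\Reg(N)=\Theta(\log^{3/2}N)$. The lower bound holds even for policies that know all arrivals in advance.
\end{enumerate}
For all usage distributions with finite means, $\Reg(N)=O(1)$ in decoupled networks and $\Reg(N)=\Theta(\sqrt N)$ in critical networks.
\end{theorem}

The last sentence is routine and is included to complete the classification. For a particular choice of non-smooth distributions, the theorem only places the regret between $\log N$ and $\log^{3/2}N$. As an example of (iii), take $N$ servers and two streams of jobs, each of rate $N$, with lengths $1/2$ and $1$. The best throughput, online or offline, is $\frac32N-\Theta(\log^{3/2}N)$.

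We now describe the policy for an absorbing network. Following \cite{giu}, it consists of a guide \galg\ and a rounding algorithm \alg. Let $\Lambda=\kappa\log N$ or $\Lambda=\kappa\log^{3/2}N$, for a large constant $\kappa$. The constants $C$ do not depend on $\kappa$. Put $h=\Lambda/N$, and call $[th,(t+1)h)$ \emph{period} $t$. In period $t\ge0$ the guide outputs a mass $y_j(t)\in[0,\lambda_j\Lambda]$, and \alg\ \emph{selects} each class $j$ arrival with probability $y_j(t)/(\lambda_j\Lambda)$.

Durations are rounded up to $D_j=\lceil S_j/h\rceil+1$ periods. For $d\geq 0$ let
\[
f_j(d)=\pr(D_j=d),\qquad \bar f_j(d)=\pr(D_j>d),\qquad \mu_j=\E D_j=\|\bar f_j\|_1 ,
\]
so that $m_j\le\mu_jh\le m_j+2h$. A customer selected in period $t'$ with rounded duration $D$ is \emph{counted} in periods $t',\dots,t'+D-1$. These include all periods in which it holds resources. Let $X_j(t)$ be the number of class $j$ customers counted in period $t$. The fluid approximation of $X_j$ is $\bar f_j*y_j$, and its error is
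\[
\xi_j=X_j-\bar f_j*y_j .
\]
The value $\xi_j(t-1)$ is known when period $t$ begins, because a customer from period $t'<t$ is counted in period $t-1$ exactly when its duration exceeds $(t-2-t')h$. To cancel these errors on the scarce resources, the guide aims to shift the fluid head count of each class $j\in B$ by
\begin{equation}\label{zeta}
\zeta_j(t)=-\xi_j(t-1)-\sum_{l\in H}M_{jl}\,\xi_l(t-1).
\end{equation}
These sequences, and the sequences $\eta,W,u$ below, are zero for $t<0$.

Fix $\epsilon>0$ such that $4\epsilon m_j\le\min\{x^*_j,\rho_j-x^*_j\}$ for all $j\in B$, and put $L=\epsilon\Lambda$. Every scarce resource is used by a borderline class. Indeed, otherwise its row in $A_{I^*,H}=A_{I^*,B}M$ would vanish too, giving $(Ax^*)_i=0$. So we can fix a constant $b$ with
\begin{equation}\label{margin}
(b-\epsilon)\sum_{j\in B}A_{ij}\ge1+\sum_{j\in J}A_{ij}(\epsilon+2\lambda_j)\qquad\text{for all }i\in I^*.
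\end{equation}
The \emph{nominal mass} of $j\in B$ is $\bar y_j=(Nx^*_j-b\Lambda)/\mu_j$. Since $\bar y_j/\Lambda\to x^*_j/m_j$, we have $\bar y_j\pm3L\in[0,\lambda_j\Lambda]$.

The remaining definitions are made separately for each $j\in B$, and we drop the subscript. Choose constants $s_0,s_1>0$ with
\[
\pr(S>2s_0)\ge1/2,\qquad \E\big[(S+2)\min\{1,(S+2)/s_1\}\big]\le m/4 .
\]
Let $w$ be the largest power of two not exceeding $s_0/h$, and let $w'=\lceil s_1/h\rceil\le Cw$. Split $f=f^-+f^+$ into its parts on $d\le2w$ and $d>2w$, so that $\|f^-\|_1\le1/2$. Let $Q$ be the uniform distribution on $\{0,\dots,w'-1\}$. A shift by $d$ changes $Q$ by at most $2\min\{1,d/w'\}$ in $\ell_1$. Hence
\[
\|Q-Q*\bar f/\mu\|_1\le2\,\E[D\min\{1,D/w'\}]/\mu\le1/2 .
\]
Therefore $V=\sum_{n\ge0}(Q-Q*\bar f/\mu)^{*n}$ is a kernel with $\|V\|_1\le2$. We call $\eta=V*(\delta-Q)*\zeta$ the \emph{fast part} of $\zeta$. The guide responds to it by maintaining a \emph{backlog} $W(t)$ of postponed admissions, using one of two rules:
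\begin{align}
W&=-\eta+(1-h)\,f*W &&\text{(linear rule)},\label{lin}\\
W&=-\eta+f^-*W+f^+*\widetilde W &&\text{(envelope rule)}.\label{env}
\end{align}
In the second rule,
\[
\widetilde W(t)=\max_{k\in\mathbb Z}\big\{\psi(W(t+k))-L|k|\big\},\qquad \psi(x)=\min\{(x-L)^+,\,Lw\}.
\]
The function $\widetilde W$ is $L$-Lipschitz and takes values in $[0,Lw]$. Its defining maximum is attained with $|k|\le w$. So both rules express $W(t)$ through $\eta(t)$ and earlier values of $W$, and both hold trivially for $t<0$.

\medskip
\begin{algorithm}[H]
\SetAlgoNoLine
\textbf{Outputs:} Masses $y_j(t)\in[0,\lambda_j\Lambda]$\;
\For{every period $t\ge0$}{
Set $y_j(t)=\lambda_j\Lambda$ for $j\in H$ and $y_j(t)=0$ for $j\in Z$\;
\For{$j\in B$}{
Compute $\zeta_j(t)$ and $\eta_j(t)$, and then $W_j(t)$ from \eqref{lin} or \eqref{env}\;
Let $u_j(t)=(V_j*Q_j*\zeta_j)(t)/\mu_j-\Delta W_j(t)$\;
Let $\hat u_j(t)$ be the point of $[-3L,3L]$ nearest to $u_j(t)$, and set $y_j(t)=\bar y_j+\hat u_j(t)$\;
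}}
\caption{\galg}
\end{algorithm}

\begin{algorithm}[H]
\SetAlgoNoLine
\For{every arrival, of class $j$ and in period $t$}{
Select it independently with probability $y_j(t)/(\lambda_j\Lambda)$, and reject it if it is not selected\;
\textbf{if} it is selected and fits \textbf{then} accept it\;
\textbf{if} it is selected and does not fit \textbf{then} reject it, but count it in $X_j$ with a duration sampled from $F_j$\;
}
\caption{\alg}
\end{algorithm}
\medskip

Unlike the guide in \cite{giu}, \galg\ adapts to realized durations. It still plans only with fluid returns, and randomness reaches it only through the errors $\xi_j$. These errors obey concentration bounds that hold whatever the guide does, which keeps the analysis simple.

\subsection{Review of Up-right Matching}
Place $k$ independent uniform points in the unit square, and give them independent fair signs. An up-right matching pairs minus points with plus points that lie above them and to their right. A maximum such matching leaves $\Theta(\sqrt k\log^{3/4}k)$ points unmatched in expectation. The lower bound is due to Shor \cite{shor}, and the upper bound to Leighton and Shor \cite{ls} and Rhee and Talagrand \cite{rt}. See \cite{cs} for this formulation.

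By symmetry, plus points account for half of this expectation. Call $\mathcal D$ a \emph{down-set} if it is closed under moving down or left. The deficiency form of Hall's theorem then gives
\begin{equation}\label{shor}
\E\max_{\mathcal D\text{ down-set}}\big(\#\{\text{plus points in }\mathcal D\}-\#\{\text{minus points in }\mathcal D\}\big)=\Omega\big(\sqrt k\log^{3/4}k\big).
\end{equation}
We use \eqref{shor} for our lower bound. For the upper bound our noise is generated adaptively, so we prove the estimate we need directly, following Talagrand's ellipsoid approach to the Leighton--Shor theorem \cite{tal}. The exponent $3/2$ arises from a similar path problem in Braverman and Kuszmaul's analysis of linear probing \cite{bk}.

\section{Analysis for Smooth Usage Distributions}
For a random sequence $Y(t)$ and a number $\alpha$, write
\[
Y\preceq\alpha\qquad\text{if}\qquad\sup_t\E\,(Y(t)-\alpha)^+\le N^Ce^{-\Lambda/C}.
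\]
Such bounds can be added. If $Y\preceq\alpha$ and $P$ is a nonnegative kernel with $\|P\|_1\le N$, then $P*Y\preceq\alpha\|P\|_1$. For $\alpha\ge0$, the Cauchy--Schwarz inequality gives $Y\preceq\alpha$ whenever $\pr(Y(t)>\alpha)\le N^Ce^{-\Lambda/C}$ and $\E Y(t)^2\le N^C$ for all $t$. Both upper bounds rest on the following property.

\medskip\noindent
\textbf{Tracking:} The guide \emph{tracks} class $j\in B$ if
\[
|u_j|\preceq3L,\qquad \bar f_j*u_j-\zeta_j\preceq L,\qquad \sup_t\E|W_j(t)|<\infty .
\]

We begin with the concentration bound, which holds under either rule.

\begin{lemma}\label{noise}
Let $z$ be either $\xi_j$, or $P*\zeta_j$ for a kernel with $\|P\|_1\le8$. For every deterministic $g\in\ell_2(\mathbb Z)$ that vanishes for large $t$, and every $a\ge0$,
\begin{equation}\label{tail}
\pr\Big(|\langle g,\Delta z\rangle|>C\|g\|_2\sqrt{\Lambda a}+C\|g\|_\infty a\Big)\le Ce^{-a}.
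\end{equation}
In particular, $|P'*\Delta z|\preceq L$ for every kernel $P'$ with $\|P'\|_2\le C$. Moreover, $\E\xi_j(t)=0$, $\E\xi_j(t)^2\le CN$, and $|\xi_j|\preceq N^{2/3}$.
\end{lemma}
\begin{proof}
The true duration of a rejected customer is never observed, so we may identify it with the sample drawn by \alg. Condition on the arrivals, selections, and full durations of all customers from periods before $t$. This determines $y_j(t)$. The class $j$ customers selected in period $t$ are then Poisson in number, with mean $y_j(t)\le\lambda_j\Lambda$, and their rounded durations are independent with law $f_j$.

Let $\phi(t,d)\in[-1,1]$ be deterministic and zero for large $t$. Let $Y$ be the sum of $\phi(t,D)$ over the selected class $j$ customers, where $t$ is the customer's period and $D$ its rounded duration, minus $\sum_{t,d}y_j(t)f_j(d)\phi(t,d)$. Put $\sigma^2=\lambda_j\Lambda\sum_{t\ge0}\sum_df_j(d)\phi(t,d)^2$. Then $Y$ is a sum of martingale differences, with $\E Y=0$ and $\E Y^2\le\sigma^2$. For $|\theta|\le1$, the conditional moment generating function of the difference for period $t$ is
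\[
\exp\Big(y_j(t)\sum_df_j(d)\big(e^{\theta\phi(t,d)}-1-\theta\phi(t,d)\big)\Big)\le\exp\Big(\theta^2\lambda_j\Lambda\sum_df_j(d)\phi(t,d)^2\Big).
\]
Hence $\E e^{\theta Y}\le e^{\theta^2\sigma^2}$. Taking $\theta=\pm\min\{1,\sqrt a/\sigma\}$ gives $\pr(|Y|>2\sigma\sqrt a+2a)\le2e^{-a}$.

If $\phi(t,d)$ is the indicator of $t\le t_0<t+d$, then $Y=\xi_j(t_0)$ and $\sigma^2\le\lambda_j\Lambda\mu_j\le CN$. With $a=\Lambda$, this proves the last sentence of the lemma.

Next, scale $g$ so that $\|g\|_\infty=1/2$, and take $\phi(t,d)=g(t)-g(t+d)$. Then $Y=\langle g,\Delta\xi_j\rangle$ and $\sigma^2\le4\lambda_j\Lambda\|g\|_2^2$. This proves \eqref{tail} for $\xi_j$, and \eqref{zeta} with a union bound extends it to $\zeta_j$. Also $\langle g,\Delta(P*\zeta_j)\rangle=\langle g',\Delta\zeta_j\rangle$, where $g'(t)=\sum_dP(d)g(t+d)$. Both norms of $g'$ are at most $8$ times those of $g$, so \eqref{tail} holds for $P*\zeta_j$.

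Finally, to bound $(P'*\Delta z)(t_0)$, take $g(t)=P'(t_0-t)$, note that $\|g\|_\infty\le\|g\|_2\le C$, and let $a$ be a small constant multiple of $\Lambda$.
\end{proof}

We record two facts that are common to both rules. The definition of $V$ gives $V*Q*\bar f/\mu=\delta-V*(\delta-Q)$, and telescoping gives $\bar f*\Delta W=W-f*W$. Therefore
\begin{equation}\label{error}
\bar f*u-\zeta=f*W-W-\eta .
\end{equation}
Also $|V*Q*\zeta|/\mu\preceq CN^{2/3}/\mu\le L$ by Lemma \ref{noise}. So
\begin{equation}\label{slope}
|\Delta W|\preceq2L\quad\text{implies}\quad|u|\preceq3L .
\end{equation}

\begin{lemma}\label{lintrack}
If $j\in B$ and $F_j$ is smooth, then the guide with the linear rule tracks $j$.
\end{lemma}
\begin{proof}
Let $K=\sum_{n\ge0}(1-h)^nf^{*n}$, so that $W=-K*\eta$. Let $\bar Q(d)=\sum_{d'>d}Q(d')$ for $d\ge0$. Then $(\delta-Q)*\zeta=\bar Q*\Delta\zeta$ and $\|\bar Q\|_1\le w'$. Thus
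\[
\Delta W=-\big(K*V*(\delta-Q)\big)*\Delta\zeta,\qquad hW=-\big(hK*V*\bar Q\big)*\Delta\zeta .
\]
By Young's inequality, the kernels in parentheses have $\ell_2$ norms at most $4\|K\|_2$ and $2hw'\|K\|_2$. Lemma \ref{renewal} below shows that both are at most $C$. Lemma \ref{noise} now gives $|\Delta W|\preceq L$ and $h|W|\preceq L$. By \eqref{lin} and \eqref{error}, $\bar f*u-\zeta=h\,f*W\preceq L$. Together with \eqref{slope}, this gives all three requirements.
\end{proof}

\begin{lemma}\label{renewal}
If $F$ is smooth, then $\|K\|_2\le C$.
\end{lemma}
\begin{proof}
The distribution $F$ dominates a measure of some mass $\beta>0$ that has bounded density and bounded support. Rounding this measure gives $f=f_1+f_2$ with $f_1,f_2\ge0$. Here $\|f_2\|_1=1-\beta$ and $\|f_1\|_\infty\le Ch$, and $f_1$ is supported on $[0,Cw]$.

A random walk with step law $f$ makes at most $2$ expected visits to any set of $2w$ consecutive integers, because each step exceeds $2w$ with probability at least $1/2$. So $K$ has mass at most $2$ on every such set, and $\|f_1*K\|_\infty\le Ch$. Since $\|f_1*K\|_1\le\|K\|_1=1/h$, we get $\|f_1*K\|_2^2\le C$.

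Let $K_2=\sum_{n\ge0}(1-h)^nf_2^{*n}$, which has $\|K_2\|_1\le1/\beta$. From $K=\delta+(1-h)(f_1+f_2)*K$ we obtain $K=K_2*\big(\delta+(1-h)f_1*K\big)$. Young's inequality finishes the proof.
\end{proof}

We now compare \alg\ with the guide. This step does not use smoothness.

\begin{lemma}\label{round}
If the guide tracks every $j\in B$, then \alg\ has regret at most $C\Lambda+N^Ce^{-\Lambda/C}$.
\end{lemma}
\begin{proof}
We first compute the reward rate of the selected customers. A class $j\in H$ contributes $N\lambda_jr_j=Nv_jx^*_j$. For $j\in B$ we have $\E\zeta_j(t)=0$, so $\sum_{t\le T}\E u_j(t)=-\E W_j(T)$, which is bounded in $T$. Also $|\hat u_j-u_j|=(|u_j|-3L)^+\preceq0$. Up to an error $N^Ce^{-\Lambda/C}$, class $j$ therefore contributes
\[
\frac{r_j\bar y_j}{h}\ge\frac{r_j(Nx^*_j-b\Lambda)}{m_j+2h}\ge Nv_jx^*_j-C\Lambda .
\]

It remains to show that selected customers almost always fit. For $j\in B$ we have $\bar f_j*|\hat u_j-u_j|\preceq0$, so tracking gives
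\[
X_j-\xi_j-\zeta_j\le\bar y_j\mu_j+\bar f_j*\hat u_j-\zeta_j\preceq Nx^*_j-(b-\epsilon)\Lambda .
\]
For $j\in H$ we have $X_j-\xi_j\le\lambda_j\Lambda\mu_j\le Nx^*_j+2\lambda_j\Lambda$. For $j\in Z$ we have $X_j=\xi_j=0$. Put $R_i=\sum_{j\in B}A_{ij}\zeta_j+\sum_{j\in J}A_{ij}\xi_j$. Summing these bounds,
\[
(AX)_i-R_i\preceq N(Ax^*)_i-(b-\epsilon)\Lambda\sum_{j\in B}A_{ij}+2\Lambda\sum_{j\in H}A_{ij}\lambda_j .
\]
If $i\in I^*$, then \eqref{zeta} and $A_{I^*,B}M=A_{I^*,H}$ give $R_i=\sum_jA_{ij}\Delta\xi_j$. So $R_i\preceq L\sum_jA_{ij}$ by Lemma \ref{noise}, and \eqref{margin} yields $(AX)_i\preceq Nc_i-\Lambda$. If $i\notin I^*$, the same conclusion follows from $R_i\preceq CN^{2/3}$ and $(Ax^*)_i<c_i$.

By Markov's inequality, $AX(t)\le Nc$ fails with probability at most $N^Ce^{-\Lambda/C}$. When it holds, every customer selected in period $t$ fits. The number of arrivals in a period has second moment at most $C\Lambda^2$. By Cauchy--Schwarz, the expected number of selected customers rejected per unit time is at most $N^Ce^{-\Lambda/C}$.
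\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}(ii)]
Use the linear rule with $\Lambda=\kappa\log N$, and apply Lemmas \ref{lintrack} and \ref{round}. For $\kappa$ large enough, $N^Ce^{-\Lambda/C}\le1$.
\end{proof}

\section{From Smooth to Arbitrary Distributions}
Lemma \ref{renewal} fails for deterministic durations, since nothing spreads a correction out before it returns. The envelope rule does this spreading on purpose. It lowers the backlog by $L$ and then raises it to a Lipschitz envelope. This keeps admission rates in range, and raising the backlog only frees capacity. The danger is that repeated raising pushes the backlog above its cap $Lw$. We show that this would require a short path through the past that collects unusually large noise.

In this section $\Lambda=\kappa\log^{3/2}N$ with $\kappa$ sufficiently large. Fix $j\in B$ and define
\[
U=\sum_{n\ge0}(f^-)^{*n},\qquad G=U*f^+,\qquad z=U*\eta=U*V*(\delta-Q)*\zeta .
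\]
Then $\|U\|_1\le2$, so Lemma \ref{noise} applies to $z$. The kernel $G$ is a probability distribution on $\{d>2w\}$. Rule \eqref{env} becomes
\begin{equation}\label{env2}
W=-z+G*\widetilde W .
\end{equation}

\begin{lemma}\label{envtrack}
For every $F_j$ with finite mean, the guide with the envelope rule tracks $j$.
\end{lemma}
\begin{proof}
By \eqref{env2}, $|W|\le|z|+Lw$, so $\sup_t\E|W(t)|<\infty$. Also $|\Delta W|\le|\Delta z|+L\preceq2L$, so $|u|\preceq3L$ by \eqref{slope}. By \eqref{env} and \eqref{error},
\[
\bar f*u-\zeta=f^+*(W-\widetilde W)\le L+f^+*(W-Lw)^+,
\]
where we used $\widetilde W\ge\psi(W)\ge\min\{W-L,Lw\}$. It remains to prove $W\preceq Lw$.

Fix a period $t_0$ and a realization of $z$ and $W$. Draw auxiliary independent samples $d_1,d_2,\dots$ from $G$, and write $\E'$ for expectation over them. For $l\ge1$, let $e_l$ be a maximizer in the definition of $\widetilde W(t_{l-1}-d_l)$, and set $t_l=t_{l-1}-d_l+e_l$. Equation \eqref{env2} says that
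\begin{equation}\label{step}
W(t_{l-1})=-z(t_{l-1})+\E'\big[\psi(W(t_l))-L|e_l|\ \big|\ d_1,\dots,d_{l-1}\big].
\end{equation}
Let $\nu$ be the first $n\ge1$ such that $W(t_n)\le L$ or $n+\sum_{l\le n}|e_l|>w$. Then $\nu\le w+1$. Define
\[
\Theta_n=-\sum_{l=0}^{n-1}z(t_l)+\psi(W(t_n))-L\Big(n-1+\sum_{l=1}^n|e_l|\Big).
\]
By \eqref{step}, $\E'\Theta_1=W(t_0)$, and the conditional mean of $\Theta_{n+1}-\Theta_n$ is $W(t_n)-L-\psi(W(t_n))$. This is nonnegative when $n<\nu$. Optional stopping gives $W(t_0)\le\E'\Theta_\nu$.

At $n=\nu$, either $\psi(W(t_n))=0$, or $n-1+\sum_{l\le n}|e_l|\ge w$. As $\psi\le Lw$, in both cases $\Theta_\nu\le-\sum_{l<\nu}z(t_l)$. Write $t_l=\tau_l+k_l$, where $\tau_l=t_0-d_1-\dots-d_l$ and $k_l=e_1+\dots+e_l$. By the definition of $\nu$, the sequence $(k_0,\dots,k_{\nu-1})$ is admissible in the sense of Lemma \ref{paths} below. Hence $W(t_0)\le\E'\Phi(\tau)$, with $\Phi$ as defined there. The sequence $\tau$ is independent of $z$, so Jensen's inequality and Lemma \ref{paths} give
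\[
\E\,(W(t_0)-Lw)^+\le\E'\,\E\,(\Phi(\tau)-Lw)^+\le N^Ce^{-\Lambda/C}.\qedhere
\]
\end{proof}

\begin{lemma}\label{paths}
Fix integers $\tau_0>\tau_1>\cdots$ with consecutive gaps larger than $2w$. Call an integer sequence $(k_0,\dots,k_n)$ \emph{admissible} if $k_0=0$ and $n+\sum_{l=1}^n|k_l-k_{l-1}|\le w$. Let $\Phi(\tau)$ be the maximum of $|\sum_{l=0}^nz(\tau_l+k_l)|$ over all $n\ge0$ and all admissible sequences. Then, uniformly in $\tau$,
\[
\E\,(\Phi(\tau)-Lw)^+\le N^Ce^{-\Lambda/C}.
\]
\end{lemma}
\begin{proof}
We have $\E\Phi(\tau)^2\le N^C$, because $\Phi(\tau)\le\sum_{l\le w}\sum_{|k|\le w}|z(\tau_l+k)|$. There are only $w+1$ values of $n$. So it suffices to fix $n$ and show that the maximum exceeds $Lw$ with probability at most $N^Ce^{-\Lambda/C}$. Let $a>0$ be a parameter to be chosen.

First consider the sequence $k\equiv0$. We have $\sum_{l\le n}z(\tau_l)=\langle g,\Delta(U*V*\zeta)\rangle$, where $g(t)=\sum_{l\le n}\bar Q(\tau_l-t)$. The kernel $\bar Q$ is bounded by $1$ and supported on $w'\le Cw$ consecutive integers. So $\|g\|_\infty\le C$ and $\|g\|_2^2\le\|g\|_\infty\|g\|_1\le Cw^2$. By \eqref{tail}, except with probability $Ce^{-a}$,
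\begin{equation}\label{straight}
\Big|\sum_{l\le n}z(\tau_l)\Big|\le Cw\sqrt{\Lambda a}+Ca .
\end{equation}

Now encode each admissible sequence as a path $\gamma=(\gamma^1,\gamma^2):\{0,\dots,w\}\to\mathbb Z^2$ that starts at the origin. For $l=1,\dots,n$, the path moves horizontally in unit steps to abscissa $k_l$ and then takes one step up. Afterwards it stays in place. Let $\Gamma$ be the set of these paths, and put $\|\gamma\|^2=w^{-1}\sum_{i=1}^w|\gamma(i)|^2$. We have
\[
\sum_{l\le n}\big(z(\tau_l+k_l)-z(\tau_l)\big)=\langle g_\gamma,\Delta z\rangle ,
\]
where $g_\gamma$ is $1$ on the intervals $(\tau_l,\tau_l+k_l]$, is $-1$ on the intervals $(\tau_l+k_l,\tau_l]$, and is $0$ elsewhere. The windows $(\tau_l-w,\tau_l+w]$ are disjoint. So any two paths satisfy $\|g_\gamma-g_{\hat\gamma}\|_\infty\le1$ and $\|g_\gamma-g_{\hat\gamma}\|_2^2=\sum_l|k_l-\hat k_l|$.

Let $i_l$ and $\hat\imath_l$ be the first indices at which $\gamma$ and $\hat\gamma$ reach height $l$. Then
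\[
|k_l-\hat k_l|\le|\gamma^1(i_l)-\hat\gamma^1(i_l)|+|i_l-\hat\imath_l|,\qquad \sum_l|i_l-\hat\imath_l|=\sum_i|\gamma^2(i)-\hat\gamma^2(i)| .
\]
The indices $i_l$ are distinct, so Cauchy--Schwarz gives
\begin{equation}\label{area}
\|g_\gamma-g_{\hat\gamma}\|_2^2\le\sqrt2\,w\,\|\gamma-\hat\gamma\| .
\end{equation}

Write $w=2^q$. For $0\le l<q$, take the maps $\Pi_l$ and numbers $\beta_l(\gamma)$ from Lemma \ref{nets} below. Let $\Pi_q$ be the identity, which takes at most $4^w$ values. Let $\Pi_{-1}$ send every path to the path of $k\equiv0$, whose test function is zero. With $\beta_{-1}=\beta_q=1$, the conclusions of Lemma \ref{nets} hold for $-1\le l\le q$. Now
\[
g_\gamma=\sum_{l=0}^q\big(g_{\Pi_l\gamma}-g_{\Pi_{l-1}\gamma}\big).
\]
The $l$th term takes at most $\exp(C2^l)$ values as $\gamma$ varies. By \eqref{area}, its $\ell_2$ norm is at most $Cw2^{-l/2}(\beta_l+\beta_{l-1})^{1/2}$. Apply \eqref{tail} to each possible value, with $C2^l+a$ in place of $a$. Except with probability $C(q+1)e^{-a}$, every $\gamma\in\Gamma$ satisfies
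\begin{align*}
|\langle g_\gamma,\Delta z\rangle|&\le C\sum_{l=0}^q\Big(w2^{-l/2}(\beta_l+\beta_{l-1})^{1/2}\sqrt{\Lambda(2^l+a)}+2^l+a\Big)\\
&\le Cw\sqrt\Lambda\,\log^{3/4}N+Cw\sqrt{\Lambda a}+Cw+Ca\log N .
\end{align*}
The second line uses H\"older's inequality, $\sum_l\beta_l^{1/2}\le(q+2)^{3/4}(\sum_l\beta_l^2)^{1/4}$.

The first term equals $Cw\Lambda/\sqrt\kappa$. Take $\kappa$ large, and let $a$ be a small constant multiple of $\Lambda$. Then this bound and \eqref{straight} add up to at most $\epsilon\Lambda w=Lw$.
\end{proof}

The next lemma is a special case of Talagrand's ellipsoid theorem \cite{tal}. We include a direct proof.

\begin{lemma}\label{nets}
For $0\le l<q$ there are maps $\Pi_l:\Gamma\to\Gamma$, each taking at most $\exp(C2^l)$ values, and numbers $\beta_l(\gamma)>0$, such that every $\gamma\in\Gamma$ satisfies
\[
\|\gamma-\Pi_l\gamma\|\le12\,w2^{-l}\beta_l(\gamma),\qquad\sum_l\beta_l(\gamma)^2\le C .
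\]
\end{lemma}
\begin{proof}
For $0\le r\le q$, let $\gamma_r$ be the linear interpolation of $\gamma$ between the multiples of $w2^{-r}$. Let $\gamma_{-1}=0$ and $\chi_r=\gamma_r-\gamma_{r-1}$. Then $\gamma=\sum_{r=0}^q\chi_r$, and $\chi_r$ lies in a fixed space of dimension at most $2^{r+1}$.

The steps $\Delta\gamma_r$ are the averages of $\Delta\gamma$ over nested dyadic blocks, so the sequences $\Delta\chi_r$ are orthogonal. Hence $b_r=\|\Delta\chi_r\|$ satisfies $\sum_rb_r^2=\|\Delta\gamma\|^2\le1$. The function $\chi_r$ vanishes at the multiples of $2w2^{-r}$. Cauchy--Schwarz on each block of this length gives $\|\chi_r\|\le2w2^{-r}b_r$.

Let $\beta_l$ be the smallest integer power of two that is at least $2^{-l}+\sum_r2^{-|l-r|}b_r$. Young's inequality gives $\sum_l\beta_l^2\le C$. Also $2^{-l}\le\beta_l\le4$, so $\beta_l$ has at most $l+3$ possible values. With $\alpha=2w2^{-l}\beta_l$, we have
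\[
\sum_{r>l}\|\chi_r\|\le\alpha,\qquad\text{and}\qquad\|\chi_r\|\le4^{l-r}\alpha\quad\text{for }r\le l .
\]
For each value of $\beta_l$ and each $r\le l$, cover the ball of radius $4^{l-r}\alpha$ in the space of $\chi_r$ by at most $(3\cdot8^{l-r})^{2^{r+1}}$ balls of radius $2^{r-l}\alpha$. Group the paths by the value of $\beta_l$ and by the first ball that contains each of $\chi_0,\dots,\chi_l$. The number of groups is at most
\[
(l+3)\prod_{r\le l}(3\cdot8^{l-r})^{2^{r+1}}\le\exp(C2^l).
\]
Two paths in the same group are within distance $2\sum_{r\le l}2^{r-l}\alpha+2\alpha\le6\alpha$. Let $\Pi_l$ send each path to a fixed member of its group.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}(i)]
Use the envelope rule with $\Lambda=\kappa\log^{3/2}N$, and apply Lemmas \ref{envtrack} and \ref{round}.
\end{proof}

\section{Matching Lower Bounds}
Paths that collect large noise obstruct every policy, and not only our guide. To show this, we charge for capacity at check times that follow such a path.

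\begin{lemma}\label{lower}
In an absorbing network, choose $j_0\in H$ with $\pi_{j_0}>0$. Give class $j_0$ the deterministic duration $1/2$, and give every other class the deterministic duration $1$. Then every policy, online or offline, has regret $\Omega(\log^{3/2}N)$.
\end{lemma}
\begin{proof}
Such a class $j_0$ exists because $A_{I^*,H}\ne0$. Let $n=\lceil\kappa N/\log^{3/2}N\rceil$ for a large constant $\kappa$, and divide the positive integers into blocks of $n$ consecutive integers. We will choose \emph{check times} $t_k=k+\omega_k/4$ for $k\ge1$. The numbers $\omega_k\in[0,1]$ will be non-increasing within each block, and independent of the arrivals of all classes other than $j_0$. Consecutive check times are at least $3/4$ apart. So the usage interval of a customer contains at most one check time if its class is $j_0$, and at most two otherwise.

Fix $\theta\in(0,1)$ such that $(1+\theta)\pi_j\le v_j$ for all $j\in H$. A class $j$ customer whose usage interval contains $\nu$ check times is assigned the \emph{charge} $\pi_j((1-\theta)m_j+\theta\nu)$. At any moment, the sum of $\pi_j$ over the customers in service is at most $Np\cdot c$. So the customers accepted in $[0,T]$ have total charge at most $(T+1)Np\cdot c$. Consequently,
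\begin{equation}\label{charge}
\text{reward in }[0,T]\le(T+1)Np\cdot c+\sum_{\text{arrivals in }[0,T]}(r_j-\text{charge})^+ .
\end{equation}
Note that $r_j-\text{charge}=(v_j-\pi_j)m_j+\theta\pi_j(m_j-\nu)$. We now take expectations and ignore boundary terms that are bounded in $T$.

For $j\notin H$, this quantity is at most $\theta\pi_j$, and it is positive only if $\nu=0$. Gaps between check times exceed $1$ only between blocks, and then by at most $1/4$. So these classes contribute at most $CN$ per block.

For $j\in H$, the quantity is nonnegative by the choice of $\theta$. Its first term contributes $N(v_j-\pi_j)\rho_j$ per unit time. If $j\ne j_0$, each check time lies in $N\rho_j$ usage intervals in expectation, so the second term contributes zero. For $j_0$, let $Y(s)$ be the number of arrivals in $(s-1/2,s]$, so that $\E Y(k)=N\rho_{j_0}$. The second term contributes $-\theta\pi_{j_0}\E\Psi$ per block, where $\Psi=\sum_k(Y(t_k)-Y(k))$ and $k$ ranges over the block. All blocks will be treated identically, so \eqref{dual} and \eqref{charge} give
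\begin{equation}\label{gain}
\text{regret}\ge(\theta\pi_{j_0}\E\Psi-CN)/n .
\end{equation}

We describe the choice of $\omega_1,\dots,\omega_n$ in the first block. Divide the unit square into $n$ rows of height $1/n$, numbered from the bottom. For each class $j_0$ arrival at a time $k+x/4$ with $x\in(0,1]$, put a plus point at abscissa $x$ and at an independent uniform height in row $k$. For each arrival at a time $k-1/2+x/4$, put a minus point in the same way. All these time intervals are disjoint. So we obtain a Poisson number of independent uniform points with fair signs, and their mean number is $\lambda_{j_0}Nn/2$. Moreover, $Y(t_k)-Y(k)$ is the signed count of the points in row $k$ with abscissa at most $\omega_k$.

Let $\mathcal D$ be a down-set with the largest signed count. By \eqref{shor}, the expectation of this count is at least $\sqrt{Nn}\,(\log^{3/4}N)/C\ge\sqrt\kappa N/C$. Let $\omega_k$ be the width of $\mathcal D$ at height $k/n$, and put $\omega_0=1$. These numbers are non-increasing.

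In row $k$, the set $\mathcal D$ differs from the set counted by $\Psi$ only at abscissas in $[\omega_k,\omega_{k-1}]$. These pieces meet at most $3n$ cells of the $n\times n$ grid. Each cell holds a Poisson number of points with mean $\lambda_{j_0}N/(2n)$. Jensen's inequality for the exponential function bounds the expected largest cell count by $2\log n+(e-1)\lambda_{j_0}N/(2n)$. This is at most $CN/n$ for large $N$. Therefore $\E\Psi\ge\sqrt\kappa N/C-CN$. For $\kappa$ large enough, \eqref{gain} shows that the regret is at least $N/n=\Omega(\log^{3/2}N)$.
\end{proof}

The first part of the next lemma extends the logarithmic lower bound of \cite{xie} to arbitrary durations.

\begin{lemma}\label{easy}
For all usage distributions with finite means, $\Reg(N)=\Omega(\log N)$ in absorbing networks and $\Reg(N)=\Omega(\sqrt N)$ in critical networks.
\end{lemma}
\begin{proof}
Fix an online policy. In this proof, $X_j(s)$ is the number of class $j$ customers in service at time $s$, and $Y_j(s)\ge X_j(s)$ is the number there would be if all were accepted. The $Y_j(s)$ are independent Poisson variables whose means tend to $N\rho_j$. Define
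\[
\ell(s)=\sum_{i\in I^*}p_i\big(Nc_i-(AX(s))_i\big)+\sum_{j\in H}(v_j-\pi_j)\big(Y_j(s)-X_j(s)\big)+\sum_{j\in Z}(\pi_j-v_j)X_j(s).
\]
Every term is nonnegative. By \eqref{dual}, $\E\ell(s)=N\cdot\LP-\E[v\cdot X(s)]+o(1)$ as $s\to\infty$. The decision on a customer is independent of that customer's duration, and the means are finite. So the expected reward in $[0,T]$ is $\int_0^T\E[v\cdot X(s)]\,ds+o(T)$. The regret therefore equals $\liminf_TT^{-1}\int_0^T\E\ell(s)\,ds$.

Suppose that the network is absorbing, and choose $i\in I^*$ and $j\in H$ with $A_{ij}>0$. Assume that the regret is less than $\alpha\log N$, for a small constant $\alpha>0$. Let $s$ be uniform on $[0,T]$, where $T$ is arbitrarily large and satisfies $\E\ell(s)\le\alpha\log N$. Put $\sigma=\alpha(\log N)/N$. Let $R$ be the free capacity of $i$ at time $s$, plus the capacity of $i$ released during $(s,s+\sigma]$ by customers who arrived by time $s$. Then $\E R\le\E\ell(s)/p_i+CN\sigma$. So $R\le C\alpha\log N$ with probability at least $1/2$.

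Consider the class $j$ arrivals in $(s,s+\sigma]$ whose durations exceed $\sigma$. Their number is independent of $R$, and it is Poisson with a mean $\nu$ between $\frac12\lambda_j\alpha\log N$ and $\lambda_j\alpha\log N$. It equals $k$ with probability at least $e^{-\nu}(\nu/k)^k$. Hence it exceeds $R/A_{ij}$ with probability at least $\frac12N^{-C\alpha}$, where $C$ does not depend on $\alpha$. In that event one of these customers is rejected. So class $j$ customers are rejected at an average rate of at least $N^{-C\alpha}/(2\sigma)$. Each rejection adds $(v_j-\pi_j)m_j$ to the integral of $\ell$ in expectation, up to a total error $o(T)$. For small $\alpha$, this contradicts $\E\ell(s)\le\alpha\log N$.

Now suppose that the network is critical. Some column of $A_{I^*,H}$ lies outside the column space of $A_{I^*,B}$. So there is $\theta\in\mathbb R^{I^*}$ such that $\alpha_j=\sum_{i\in I^*}\theta_iA_{ij}$ vanishes on $B$ but not on all of $H$. Since $\sum_{j\in H}\alpha_j\rho_j=\sum_{i\in I^*}\theta_ic_i$, at every time $s$ we have
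\[
\sum_{j\in H}\alpha_j(Y_j-N\rho_j)=\sum_{j\in H}\alpha_j(Y_j-X_j)-\sum_{j\in Z}\alpha_jX_j-\sum_{i\in I^*}\theta_i\big(Nc_i-(AX)_i\big).
\]
The right side is at most $C\ell(s)$ in absolute value. By the central limit theorem, the left side has expected absolute value at least $\sqrt N/C$ for all large $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (i)--(iii) follow from the two upper bounds proved above and Lemmas \ref{lower} and \ref{easy}. Only the upper bounds for decoupled and critical networks remain, and partitioning attains both.

In a loss system with $k$ slots, Poisson arrivals, and offered load $a$, the long-run distribution of the head count is Poisson$(a)$ conditioned on being at most $k$. This holds for every usage distribution with finite mean \cite{sev}. So the number $R$ of idle slots satisfies $\pr(R=l+1)=\pr(R=l)(k-l)/a$. If $a\ge k$, this gives $\E R\le\E[(R+1)(k-R)]/k$, and hence $\E R^2\le k$. If $a>k$, comparison with a geometric distribution gives $\E R\le k/(a-k)$.

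Give each class $j$ a total of $\lfloor Nx^*_j\rfloor$ slots. The first bound shows that the regret is $O(\sqrt N)$ in every network. The second shows that each borderline class contributes only $O(1)$. In a decoupled network the classes in $H$ use no scarce resource, so each of them can be given $\Omega(N)$ further slots. Their blocking probabilities are then exponentially small in $N$, and the regret is $O(1)$.
\end{proof}

\end{document}
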